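\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\point}{\par\medskip\refstepcounter{theorem}\textsl{\thetheorem.}\ }
\renewcommand{\qedsymbol}{Q.E.D.}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\dHN}{\deg_{\mathrm{HN}}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\Xr}{X_{\mathrm{reg}}}
\title{A short proof of the boundedness of principal $G$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

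\begin{abstract}
We give a short proof of Langer's boundedness theorem for rational principal
bundles with reductive structure group $G$ on a normal projective variety, in
any characteristic. Since $\GL(V)/G$ is affine for a faithful $G$-module $V$,
the strong Harder--Narasimhan filtration of the associated vector bundle comes
from a parabolic reduction (see Theorem~\ref{main}). One application of
Frobenius descent bounds the type of this reduction, whether or not the bundle
is semistable (see Theorem~\ref{bound}). The bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Fix a normal projective variety $X$ over an algebraically closed field $k$ and
an ample divisor $H$ on it. Reflexive sheaves on $X$ of given rank and degree
form a bounded family once their maximal slope $\mu_{\max}$ is bounded from
above and the coefficient $a_2$ of their Hilbert polynomial is bounded from
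below (see Theorem~\ref{sheaves}).

Let $G$ be a connected reductive group with Lie algebra $\g$ and let $E$ be a
rational $G$-bundle on $X$. Its instability is measured by $\dHN E$, the largest
degree of a parabolic reduction. To apply the above result to the adjoint bundle
one has to estimate $\mu_{\max}(E(\g))$ in terms of $\dHN E$. In positive
characteristic this is the main difficulty, as $E(\g)$ can be unstable for
semistable $E$. Langer overcame it and obtained the following theorem
(\cite{La3}, Theorems 0.1 and 7.4).

\begin{theorem}\label{A}
Let $C_1$, $C_2$ be constants and let $\cF$ be a family of rational $G$-bundles
$E$ on $X$ with $\dHN E\le C_1$ and $a_2(E(\g))\ge C_2$. Assume that for each
character $\chi$ of $G$ the line bundles $E(\chi)$, $E\in\cF$, form a bounded
family. Then $\cF$ is bounded.
\end{theorem}

The condition on $a_2$ holds if one fixes the Hilbert polynomial of a torsion
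free extension of $E(\g)$. The condition on characters is clearly necessary, and
it is empty for semisimple $G$. In \cite{La3} it is expressed by fixing the
degree of $E$. This needs some care: fixing the classes $c_1(E(\chi))$ is enough,
but fixing the numbers $\deg E(\chi)$ is not, already for $G=\mathbb G_m$ and
$X=\mathbb P^1\times\mathbb P^1$. In \ref{compare} we check that
Theorem~\ref{A} also contains the latter formulation for all $X$ and $G$ for
which that formulation is true.

The aim of this paper is to give a simpler proof of Theorem~\ref{A}. If $k$ has
characteristic $p>0$ and $F$ is the Frobenius morphism, set
\[
L_{\max}(A)=\sup_{n\ge0}\frac{\mu_{\max}((F^n)^*A)}{p^n},\qquad
\gamma=\frac{\max\{0,L_{\max}(\Omega_X)\}}{p}.
\]
In characteristic zero set $L_{\max}=\mu_{\max}$ and $\gamma=0$. Let $h_G$ be the
largest height of a root of $G$ (zero for a torus). The required estimate takes
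the following form.

\begin{theorem}\label{B}
For every rational $G$-bundle $E$ on $X$ we have
\[
\mu_{\max}(E(\g))\le L_{\max}(E(\g))\le\max\{\dHN E,\ h_G\gamma\}.
\]
\end{theorem}

The idea is to work with one faithful representation $V$, instead of comparing
parabolic reductions with each other. After a Frobenius pull back, the quotients
of the Harder--Narasimhan filtration of $E(V)$ are strongly semistable. As
$\GL(V)/G$ is affine, the $G$-structure on $E(V)$ is a section of an associated
vector bundle, so it lies in the part of non-negative slope. This forces the
filtration to be defined by a cocharacter of $G$. The resulting reduction gives
the Harder--Narasimhan filtrations of all associated vector bundles at once. The
simple roots that are large on this cocharacter define a coarser reduction which
descends to $E$, and this proves Theorem~\ref{B}.

Let us compare this with earlier work. The proof in \cite{La3} starts from
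Behrend's theory of the canonical reduction \cite{Be}. It compares the canonical
reductions of different Frobenius pull backs by means of complementary polyhedra,
and it needs a further theorem on extensions of structure group to pass to
unstable bundles. For smooth $X$ and semistable bundles, Coiai and Holla
\cite{CH} gave another proof. It uses a uniform bound for the fields of
definition of instability parabolics and induction on the semisimple rank. We
need none of these steps. Beyond elementary facts, the only results on
semistability that we quote are Theorems~\ref{RR} and~\ref{sheaves}. Both concern
sheaves only, and both are also used in \cite{La3}.

The closest predecessor of our approach is due to Mehta and Trivedi (\cite{MT},
Corollary 3.8). They obtain the strong canonical reduction from the filtration of
$E(\g)$, provided that the Killing form is non-degenerate. The principle that,
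for reductive $G$, a Harder--Narasimhan filtration compatible with tensor
products comes from a cocharacter is known in other settings. There it is proved
with Haboush's theorem and filtered fibre functors (see \cite{DOR}, Theorem
5.3.1, and \cite{An}). We replace this formalism by a special case of a theorem
of Bate, Martin, R\"ohrle and Tange \cite{BMRT}, whose proof takes a few lines.
The use of Frobenius descent follows \cite{Su1}, \cite{MS} and \cite{La3}.

Section 1 collects the facts on groups and vector bundles that we use. Section 2
constructs the reduction, and Section 3 bounds its type and proves
Theorem~\ref{B}. Section 4 passes from adjoint bundles back to $G$-bundles. This
last step does not involve semistability. In \cite{La3} it is partly referred to
Ramanathan's arguments for curves \cite{Ra}; we prove it in full.

\medskip
\textsl{Notation.}
We write $d=\dim X$ and $\Xr$ for the smooth locus. An open subset of $\Xr$ is
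\emph{big} if it contains all points of $X$ of codimension at most $1$. All
bundles, subbundles and reductions are \emph{rational}: they are defined over big
open subsets, which we shrink freely. A vector bundle is given the numerical
invariants of its reflexive extension to $X$. Degrees are taken with respect to
$H^{d-1}$. Except in the boundedness statements, any product of $d-1$ ample
divisors would do.

When pulling back principal bundles we make $F$ into a $k$-morphism by twisting
the $k$-structure of its source. This changes neither sheaves nor their degrees.
In characteristic zero one should read $F=\mathrm{id}$, $p=1$ and $n=0$ below.

We fix a maximal torus $T$ of $G$ and a Borel subgroup containing it. The
\emph{height} $\hgt\beta$ of a rational combination $\beta$ of simple roots is the
sum of its coefficients. All modules are finite dimensional.

\section{Preliminaries}

\point\label{par}
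Let $\nu=\lambda/N$ be a rational cocharacter of $G$, where
$\lambda\colon\mathbb G_m\to G$ and $N>0$. The elements $g$ for which
$\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}$ exists form a parabolic subgroup
$P=P_G(\nu)$. The centralizer $L$ of $\lambda$ is a Levi subgroup of $P$, and
$P_G(\nu)P_G(-\nu)$ is open in $G$ (see \cite{Sp}, 8.4 and 13.4).

Any $P$-module $W$ is graded by the $L$-submodules $W_a$, $a\in\Q$, on which
$\lambda$ has weight $Na$. The subspaces $W_{\ge a}$ are $P$-stable, and $P$ acts
on $W_{\ge a}/W_{>a}=W_a$ through $P\to L$. So if $E_P$ is a $P$-bundle with
extension $E_L$, then $E_P(W)$ is filtered by the $E_P(W_{\ge a})$, with
quotients $E_L(W_a)$. The Lie algebras of $P$, $L$ and $R_u(P)$ are
$\p=\g_{\ge0}$, $\g_0$ and $\g_{>0}$.

\point\label{faithful}
Let $V$ be a \emph{faithful} $G$-module, i.e., $G$ is a closed subgroup of
$\Gamma=\GL(V)$. We use three standard facts.
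\begin{enumerate}
\item Every $G$-module is a subquotient of a direct sum of modules of the form
$V^{\otimes i}\otimes(V^*)^{\otimes j}$ (see \cite{Wa}, 3.5).
\item $\Gamma/G$ is affine (see \cite{Ri}). Hence there are a $\Gamma$-module $W$
and $w\in W$ such that $g\mapsto gw$ identifies $\Gamma/G$ with a closed orbit
in $W$.
\item For $\nu$ as above we have $P_G(\nu)=G\cap P_\Gamma(\nu)$, and the same
holds for Lie algebras. Hence $G/P_G(\nu)$ is a closed subvariety of the flag
variety $\Gamma/P_\Gamma(\nu)$.
\end{enumerate}

\point
The \emph{degree} of a reduction $E_Q$ of a $G$-bundle $E$ to a parabolic
subgroup $Q$ with Lie algebra $\q$ is $\deg E_Q(\q)$. We allow $Q=G$, which gives
degree $0$. The largest of these degrees is $\dHN E$, and $E$ is
\emph{semistable} if $\dHN E=0$. A reduction is \emph{canonical} if it has degree
$\dHN E$ and its extensions to strictly larger parabolic subgroups have smaller
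degree.

A vector bundle or a principal bundle is \emph{strongly semistable} if all its
Frobenius pull backs are semistable. The Harder--Narasimhan filtration of a
vector bundle is \emph{strong} if its quotients are strongly semistable.

\begin{theorem}[\cite{RR}, Theorems 3.18 and 3.23; \cite{La2}, Theorem A.3]\label{RR}
The tensor product of two strongly semistable vector bundles is strongly
semistable.
\end{theorem}

The next lemma is \cite{La1}, Theorem 2.7. We include a proof. It is the usual
argument showing that the maximal slope is attained (cf.\ \cite{GKP}), applied to
all Frobenius pull backs at once.

\begin{lemma}\label{vb}
For any vector bundle $A$ there is $n$ such that the Harder--Narasimhan
filtration of $(F^n)^*A$ is strong.
\end{lemma}

\begin{proof}
The number $s=L_{\max}(A)$ is finite, since $A$ embeds into a direct sum of copies
of some $\cO(mH)$. Consider the subbundles $B\subset(F^n)^*A$ for all $n$,
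identifying $B$ with $F^*B$, and set $\delta(B)=s\rk B-p^{-n}\deg B\ge0$. If
$B+B'$ denotes the saturated sum, then
\[
\delta(B+B')\le\delta(B)+\delta(B')-\delta(B\cap B')\le\delta(B)+\delta(B').
\]
Let $r$ be the largest rank in which $\inf\delta=0$. Then $r>0$, and there is
$\epsilon>0$ such that $\delta\ge2\epsilon$ in all larger ranks. If $B$, $B'$ have
rank $r$ and $\delta(B),\delta(B')<\epsilon$, then $B+B'$ has rank $r$, so $B=B'$.
Thus there is exactly one such $B$, and it must have $\delta(B)=0$.

This $B$ is strongly semistable because $\delta\ge0$. All subbundles strictly
containing it have $\delta>0$, so it is the first term of the Harder--Narasimhan
filtration of $(F^n)^*A$ for all large $n$. We conclude by induction on the rank,
applied to the quotient by $B$.
\end{proof}

For a coherent sheaf $A$ on $X$ write
$\chi(X,A(mH))=\sum_{i=0}^d a_i(A)\binom{m+d-i}{d-i}$. Conditions on $a_2$ are to
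be omitted if $d=1$.

\begin{theorem}[\cite{La1}, Theorem 4.4]\label{sheaves}
For any constants $c$ and $c'$, the reflexive sheaves $A$ on $X$ of fixed rank and
degree with $\mu_{\max}(A)\le c$ and $a_2(A)\ge c'$ form a bounded family.
\end{theorem}

\section{Strong Harder--Narasimhan filtration}

\begin{definition}
Let $\nu$, $P$ and $L$ be as in \ref{par} and let $E_P$ be a $P$-bundle. A
$P$-module $W$ is \emph{adapted} to $(E_P,\nu)$ if every non-zero $E_L(W_a)$ is
strongly semistable of slope $a$.
\end{definition}

In this case the subbundles $E_P(W_{\ge a})$ form the Harder--Narasimhan
filtration of $E_P(W)$, and this filtration is strong.

\begin{lemma}\label{all}
If some faithful $G$-module $V$ is adapted to $(E_P,\nu)$, then so is every
$P$-module $W$.
\end{lemma}

\begin{proof}
Let $R$ be the radical of $L$. It is a central torus and $\nu\in X_*(R)_\Q$. Since
$X^*(L)_\Q=X^*(R)_\Q$, there is $\nu'\in X_*(R)_\Q$ such that
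$\deg E_L(\chi)=\langle\chi,\nu'\rangle$ for all characters $\chi$ of $L$. Taking
determinants we see that if $R$ acts on an $L$-module $M\ne0$ by a character
$\chi$, then $\mu(E_L(M))=\langle\chi,\nu'\rangle$.

If $M$ is an $R$-weight space of $V$, then $E_L(M)$ is a direct summand of a
semistable bundle of slope $\langle\chi,\nu\rangle$. So
$\langle\chi,\nu'\rangle=\langle\chi,\nu\rangle$. The weights of $V$ generate
$X^*(R)$, hence $\nu'=\nu$. Therefore for every $L$-module $M$ with $M_a\neq0$
the bundle $E_L(M_a)$ has slope $a$.

By \ref{faithful}(1) for the group $L$, we can write $W_a=M'/M''$ with $L$-modules
$M''\subset M'\subset M_a$, where $M$ is a direct sum of modules
$V^{\otimes i}\otimes(V^*)^{\otimes j}$. By Theorem~\ref{RR} the bundle $E_L(M_a)$
is strongly semistable. Its subbundle $E_L(M')$ and the quotient $E_L(W_a)$ of the
latter have the same slope $a$, so they are strongly semistable too.
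\end{proof}

The following lemma is a special case of \cite{BMRT}, Theorem 3.3.

\begin{lemma}\label{orbit}
Let $\nu$ be a rational cocharacter of a connected reductive group $\Gamma$ and
let $W$ be a $\Gamma$-module. If $w\in W_{\ge0}$ has closed orbit, then $w$ is
fixed by $g\nu g^{-1}$ for some $g\in P_\Gamma(\nu)$.
\end{lemma}

\begin{proof}
Write $\nu=\lambda/N$. The point $w_0=\lim_{t\to0}\lambda(t)w\in W_0$ lies in
$\Gamma w$. The set $P_\Gamma(\nu)P_\Gamma(-\nu)w_0$ is a $\lambda$-stable open
neighbourhood of $w_0$ in this orbit, so it contains $w$. Write $w=gg'w_0$ with
$g\in P_\Gamma(\nu)$ and $g'\in P_\Gamma(-\nu)$. Then
$g^{-1}w=g'w_0\in W_{\ge0}\cap W_{\le0}=W_0$.
\end{proof}

\begin{theorem}\label{main}
Let $E$ be a $G$-bundle and let $V$ be a faithful $G$-module. Assume that the
Harder--Narasimhan filtration of $E(V)$ is strong. Then there are a dominant
$\nu\in X_*(T)_\Q$ and a reduction $E_P$ of $E$ to $P=P_G(\nu)$ such that every
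$P$-module is adapted to $(E_P,\nu)$.
\end{theorem}

\begin{proof}
Let $U$ be a big open subset on which the filtration consists of subbundles. Take
a rational cocharacter $\nu_0$ of $\Gamma=\GL(V)$ whose weights on $V$ are the
slopes of the quotients, with their ranks as multiplicities. The variety
$Y=\Gamma/P_\Gamma(\nu_0)$ parametrises filtrations of $V$ of this type. So our
filtration is a section $\sigma\colon U\to E(Y)$ or, equivalently, a reduction
$E_0$ of $E_\Gamma$ to $P_\Gamma(\nu_0)$. By assumption $V$ is adapted to
$(E_0,\nu_0)$.

Take $w\in W$ as in \ref{faithful}(2). Being $G$-invariant, $w$ defines a section
of $E(W)$. By Lemma~\ref{all} for $\Gamma$, the bundle $E(W)/E_0(W_{\ge0})$ is
filtered by semistable bundles of negative slope. So it has no non-zero sections,
and our section lies in $E_0(W_{\ge0})$.

Let $x\in U(k)$ and trivialise the fibre of $E$ at $x$. Then the filtration
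$\sigma(x)$ of $V$ is defined by some $\Gamma$-conjugate $\nu_x$ of $\nu_0$, and
we have just seen that $w\in W_{\ge0}$ for the grading given by $\nu_x$.
Conjugating $\nu_x$ by an element of $P_\Gamma(\nu_x)$ does not change the
filtration. So by Lemma~\ref{orbit} we can assume that $\nu_x$ fixes $w$, i.e.,
that it is a rational cocharacter of $G$. It is then $G$-conjugate to some
dominant $\nu\in X_*(T)_\Q$, and $\sigma(x)$ lies in the closed subvariety
$E(G/P_G(\nu))$ of $E(Y)$ (see \ref{faithful}(3)).

The $T$-weights of $V$ generate $X^*(T)$, so only finitely many
$\nu\in X_*(T)_\Q$ have the prescribed weights on $V$. As $U$ is integral,
$\sigma$ factors through one of these subvarieties. This gives a reduction $E_P$
for which the $E_P(V_{\ge a})$ form the Harder--Narasimhan filtration of $E(V)$,
indexed by slopes. Thus $V$ is adapted to $(E_P,\nu)$ and we apply
Lemma~\ref{all} once more.
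\end{proof}

Together with Lemma~\ref{vb}, the next corollary recovers \cite{La3}, Theorem 5.1:
some Frobenius pull back of any $G$-bundle has a strong canonical reduction. It is
not needed for Theorem~\ref{A}.

\begin{corollary}
In Theorem~\ref{main} the reduction $E_P$ is canonical, $E_L$ is strongly
semistable, and $\deg E_L(M)>0$ for every non-zero $L$-submodule $M$ of the Lie
algebra of $R_u(P)$.
\end{corollary}

\begin{proof}
The Harder--Narasimhan slopes of $A=E_P(\p)$ are non-negative and those of
$E(\g)/A$ are negative. So for any subbundle $B\subset E(\g)$ we have
$\deg B\le\deg(B\cap A)\le\deg A$, and the first inequality is strict unless
$B\subset A$. Taking $B=E_Q(\q)$ we see that $E_P$ is canonical. The adjoint
bundle $E_L(\g_0)$ is strongly semistable of degree $0$, so no Frobenius pull back
of $E_L$ has a parabolic reduction of positive degree. Finally, $M$ is adapted and
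has only positive weights.
\end{proof}

\section{Instability of Frobenius pull backs}

\point\label{type}
Let $E$ be any $G$-bundle. By Lemma~\ref{vb} we can apply Theorem~\ref{main} to
some $(F^n)^*E$. Denote the resulting reduction by $E_P$ and the resulting
cocharacter by $p^n\nu_E$. For any $P$-module $W$ the Harder--Narasimhan
filtration of $E_P(W)$ is strong, and its slopes, counted with multiplicities, are
the numbers $p^n\langle\chi,\nu_E\rangle$ for the $T$-weights $\chi$ of $W$. In
particular, for a $G$-module $W$ we get
\begin{equation}\tag{$*$}
L_{\max}(E(W))=\max\{\langle\chi,\nu_E\rangle\colon\chi\text{ is a weight of }W\}.
\end{equation}
To bound $\nu_E$ we use the following well known form of Cartier descent.

\begin{lemma}\label{cartier}
Assume that $k$ has positive characteristic and let $E_Q$ be a reduction of $F^*E$
to a parabolic subgroup $Q$. If every map $E_Q((\g/\q)^*)\to\Omega_X$ is zero,
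then $E_Q$ is the pull back of a reduction of $E$.
\end{lemma}

\begin{proof}
Let $\pi\colon E/Q\to U$ be the projection. The reduction $E_Q$ is a morphism
$\sigma\colon U\to E/Q$ with $\pi\sigma=F$. Since $dF=0$, the differential
$\sigma^*\Omega_{E/Q}\to\Omega_U$ factors through
$\sigma^*\Omega_\pi=E_Q((\g/\q)^*)$, so it vanishes. Thus $d(\sigma^*f)=0$ for
every local function $f$ on $E/Q$. As $U$ is smooth over a perfect field,
$\sigma^*f$ is a $p$-th power. The rule $f\mapsto(\sigma^*f)^{1/p}$ defines a
section $\tau$ of $\pi$ with $\sigma=\tau F$.
\end{proof}

\begin{theorem}\label{bound}
For every $G$-bundle $E$ and every positive root $\beta$ we have
\[
0\le\langle\beta,\nu_E\rangle\le\max\{\dHN E,\ \gamma\hgt\beta\}.
\]
\end{theorem}

\begin{proof}
The first inequality holds because $\nu_E$ is dominant. Let $I$ be the set of
simple roots $\alpha$ with $\langle\alpha,\nu_E\rangle>\gamma$, and let $\Psi$ be
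the set of positive roots involving some element of $I$. If $\beta\notin\Psi$ then
$\langle\beta,\nu_E\rangle\le\gamma\hgt\beta$. So it is enough to show that
\[
\sum_{\beta\in\Psi}\langle\beta,\nu_E\rangle\le\dHN E,
\]
and we can assume that $I\neq\emptyset$.

Let $Q\supset P$ be the parabolic subgroup whose unipotent radical has $\Psi$ as
its set of roots, and let $E_Q$ be the extension of $E_P$. The weights of
$(\g/\q)^*$ are the elements of $\Psi$, so by \ref{type}
\[
\mu_{\min}(E_Q((\g/\q)^*))>p^n\gamma\ge\mu_{\max}((F^i)^*\Omega_X)
\quad\text{for }0\le i<n.
\]
Suppose that $E_Q=(F^i)^*E'_Q$, where $i<n$ and $E'_Q$ is a reduction of
$(F^{n-i})^*E$. By the above inequality any map $E'_Q((\g/\q)^*)\to\Omega_X$
vanishes after pulling back by $F^i$, so it is zero. By Lemma~\ref{cartier} the
reduction descends once more. Hence $E_Q$ is the pull back of a reduction of $E$
itself. The roots of the Levi subgroup of $Q$ cancel in pairs, so by \ref{type}
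the degree of this reduction of $E$ is
$p^{-n}\deg E_P(\q)=\sum_{\beta\in\Psi}\langle\beta,\nu_E\rangle$. By definition
it is at most $\dHN E$.
\end{proof}

Theorem~\ref{B} follows from Theorem~\ref{bound} and $(*)$ for $W=\g$. For other
representations we get an explicit form of the bounds in \cite{La3}, Theorem 8.4,
and \cite{CH}, Theorem 1.1.

\begin{corollary}
Let $E$ be semistable and let $W$ be a $G$-module on which the radical of $G$ acts
trivially. If all weights of $W$ have height at most $h$, then
$L_{\max}(E(W))\le h\gamma$.
\end{corollary}

\begin{proof}
The maximum in $(*)$ is attained at a dominant weight. This weight is a
non-negative rational combination of simple roots $\alpha$, and
$\langle\alpha,\nu_E\rangle\le\gamma$ for each of them.
\end{proof}

\textsl{Remark.}
Let $M$ be a line bundle on a curve of genus $g\ge2$ in characteristic $p$. Then
$F_*M$ is stable, and the Harder--Narasimhan quotients of $F^*F_*M$ are
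$M\otimes\Omega_X^{\otimes i}$ for $0\le i<p$ (see \cite{Su2}). For the
corresponding $\GL_p$-bundle we have $\langle\alpha,\nu_E\rangle=\gamma$ for all
simple $\alpha$, so Theorems~\ref{B} and~\ref{bound} are sharp. For maximal $Q$ and
$n=1$ the bundle $E_Q((\g/\q)^*)$ has slope $p(g-1)$ and minimal slope $2g-2$.
Thus in Theorem 6.3 of the arXiv version of \cite{La3} the slope has to be
replaced by the minimal slope. This affects only the constants obtained there.

\section{Boundedness of principal $G$-bundles}

\point\label{fam}
An \emph{algebraic family} of $G$-bundles is a $G$-bundle $\cE$ on an open subset
$\cU\subset\Xr\times S$, where $S$ is of finite type over $k$ and all fibres
$\cU_s$ are big. A family $\cF$ is \emph{bounded} if there is an algebraic family
such that each member of $\cF$ is isomorphic, on a big open subset, to $\cE_s$ for
some $s\in S(k)$. We are free to \emph{stratify} $S$, i.e., to replace it by the
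disjoint union of finitely many reduced locally closed subschemes covering it.

Vector bundles are bounded in this sense if and only if their reflexive extensions
are bounded as sheaves. Indeed, an $S$-flat sheaf is locally free wherever its
fibres are. Conversely, let $\mathcal A$ be a vector bundle on $\cU$. Extend
$\mathcal A^*$ to a coherent sheaf $\mathcal B$ on $X\times S$ and write
$\mathcal B$ as the cokernel of a map $\mathcal L_1\to\mathcal L_0$ of locally free
sheaves. Stratify $S$ so that the cokernel of $\mathcal L_0^*\to\mathcal L_1^*$ is
flat. Then the kernel of this map is an $S$-flat extension of $\mathcal A$ with
reflexive fibres $(\mathcal B_s)^*$.

The next lemma goes back to Ramanathan (cf.\ \cite{Ra}, Lemma 4.8.1).

\begin{lemma}\label{closed}
Let $V$ be a faithful $G$-module. If the family $\{E(V)\}_{E\in\cF}$ is bounded,
then so is $\cF$.
\end{lemma}

\begin{proof}
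Take $\Gamma$, $W$ and $w$ as in \ref{faithful}, and let $\cE$ be an algebraic
family of $\Gamma$-bundles containing all $E_\Gamma$. Reductions of $\cE_s$ to $G$
are the sections of $\cE_s(W)$ with values in the closed subvariety
$\cE_s(\Gamma w)$. After stratifying, $\cE(W)$ has a flat extension $\mathcal W$
with reflexive fibres, and the spaces $H^0(X,\mathcal W_s)$ form a vector bundle
$S'\to S$.

The points of $\cU\times_SS'$ at which the tautological section lies outside
$\cE(\Gamma w)$ form an open set. Its image in $S'$ is open by flatness. Let $S''$
be the complement of this image, with the reduced structure. On the reduced scheme
$\cU\times_SS''$ the tautological section factors through $\cE(\Gamma w)$, so it
defines an algebraic family of $G$-bundles. This family contains $\cF$, since a
section of $\mathcal W_s$ over a big open subset extends to $X$.
\end{proof}

\begin{proposition}\label{finite}
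Let $G\to\GL(M)$ be a representation with finite kernel. If the family
$\{E(M)\}_{E\in\cF}$ is bounded, then so is $\cF$.
\end{proposition}

\begin{proof}
Let $Z$ be the kernel group scheme, and set $G_1=G/Z^0$ and $G_2=G/Z$. By
Lemma~\ref{closed} the bundles $E_{G_2}$ lie in an algebraic family $\cE$, defined
on some $f\colon\cU\to S$. We lift first to $G_1$ and then to $G$.

\textsl{Step 1.} The kernel $N$ of $G_1\to G_2$ is finite and \'etale. So it is
central, it lies in a maximal torus, and its order is invertible in $k$. A
$G_2$-bundle lifts to $G_1$ if and only if its obstruction class in the \'etale
cohomology group $H^2(-,N)$ vanishes, and any two lifts differ by a twist by an
element of $H^1(-,N)$ (see \cite{Gi}, III.3.4 and IV.4.2). We use two standard
facts.
\begin{enumerate}
\item For big $U$ and $i\le2$ the restriction $H^i(\Xr,N)\to H^i(U,N)$ is an
isomorphism of finite groups (see \cite{Mi}, VI.9.1, and \cite{De}, Th\'eor\`eme
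1.1).
\item After stratifying $S$, the stalk of $R^2f_*N$ at every $s\in S(k)$ is
$H^2(\cU_s,N)$ (see \cite{De}, Th\'eor\`eme 1.9).
\end{enumerate}
If $\cE_s\simeq E_{G_2}$ on a big open subset for some $E\in\cF$, then by (1) the
obstruction class of $\cE$ vanishes on $\cU_s$. By (2) it vanishes over an \'etale
neighbourhood of $s$. Finitely many of these neighbourhoods cover all such points
$s$. Choose a lift of $\cE$ over each of them and twist it by all elements of
$H^1(\Xr,N)$. By (1), these finitely many algebraic families contain all the
bundles $E_{G_1}$. In characteristic zero $G_1=G$ and we are done.

\textsl{Step 2.} Let $V=k^r$ be a faithful $G$-module. Since $Z^0$ is
infinitesimal, raising matrix entries to a large power $p^e$ gives a representation
of $G$ that factors through $G_1$. The associated vector bundle is $(F^e)^*E(V)$.
Let $A$ and $B$ be the reflexive extensions of $E(V)$ and $(F^e)^*E(V)$. By Step 1
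the sheaves $B$ are bounded. Hence so are the sheaves $F^e_*B$, and
$\deg A=p^{-e}\deg B$ takes only finitely many values.

On a big open subset $U$ the natural map $A\to F^e_*B$ is the locally split
injection $A\to A\otimes F^e_*\cO_U$. Since $A$ is reflexive and $F^e_*B$ is
torsion free, the cokernel is torsion free on all of $X$. By Grothendieck's lemma
(\cite{HL}, Lemma 1.7.9), torsion free quotients of bounded degree of sheaves in a
bounded family have only finitely many Hilbert polynomials. So they are
parametrised by a Quot scheme of finite type, and the kernels $A$ are bounded. Now
Lemma~\ref{closed} shows that $\cF$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The bundles $E(\g)$ have rank $\dim G$ and degree $0$. By Theorem~\ref{B} their
maximal slopes are at most $\max\{C_1,h_G\gamma\}$, so by Theorem~\ref{sheaves}
they are bounded. Let $\chi_1,\dots,\chi_m$ be a basis of $X^*(G)$ and set
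$M=\g\oplus\chi_1\oplus\dots\oplus\chi_m$. Then the bundles $E(M)$ are bounded. An
element of $G$ acting trivially on $M$ is central and lies in the derived group, so
the kernel of $G\to\GL(M)$ is finite. Hence Proposition~\ref{finite} applies.
\end{proof}

\point\label{compare}
Finally, let us compare our hypotheses with those in \cite{La3}. If $A$ is a
torsion free extension of $E(\g)$, then $A^{**}/A$ is supported in dimension at
most $d-2$, so $a_2(E(\g))\ge a_2(A)$. Thus fixing the Hilbert polynomial of $A$
provides a constant $C_2$.

Suppose now that we replace the condition on characters by fixing the numbers
$\deg E(\chi)$. If $G$ is semisimple, or if the rational line bundles of degree $0$
on $X$ are bounded (e.g., if $X$ is a curve), then the condition on characters
still holds and Theorem~\ref{A} applies.

In all other cases the modified statement is false. Indeed, take a central
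cocharacter $z$ of $G$ and a character $\chi$ with $m=\langle\chi,z\rangle\ne0$. A
line bundle $M$ of degree $0$ induces via $z$ a $G$-bundle $E$ on which all
characters have degree $0$. Its adjoint bundle is trivial, so $E$ is semistable.
Moreover, $E(\chi)=M^{\otimes m}$. If these bundles $E$ were bounded, then by
Proposition~\ref{finite} for $\mathbb G_m$ all line bundles of degree $0$ would be
bounded. The simplest example is given by the line bundles $\cO(i,-i)$ on
$\mathbb P^1\times\mathbb P^1$, polarised by $\cO(1,1)$.

\end{document}
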